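\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Strong unimodality for free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivative of the Cauchy transform, which resembles the Boolean Fisher information of C\'ebron and Pan, obeys a Stam equality for free convolution and governs the slope of the density. We deduce that point masses are the only laws on the line whose free convolution with every unimodal law is unimodal. This answers a question of Hasebe and Ueda. The same holds for multiplicative convolution on the half-line, where we also answer a question of Hasebe, Ueda and Wang on symmetric laws. On the circle there is a phase transition: free unitary Brownian motion at time $t>0$ preserves unimodality if and only if $t\geq 4$.
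\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Strong unimodality.}
A law on $\R$ is \emph{unimodal} if it is the sum of a possible atom at some point and of a density which is non-decreasing before this point and non-increasing after it. Classical convolution does not preserve this property, and can even produce any number of modes~\cite{Sato}. A law is \emph{strongly unimodal} if its convolution with every unimodal law is unimodal. By a theorem of Ibragimov~\cite{Ibragimov}, the strongly unimodal laws are the point masses and the laws with a log-concave density.

Hasebe and Ueda~\cite{HU18} call $\mu$ \emph{freely strongly unimodal} if $\mu\boxplus\nu$ is unimodal for every unimodal $\nu$. They showed that the semicircle law does not have this property, because the Cauchy kernel is not log-concave. By the free central limit theorem, they then excluded every law with finite non-zero variance. They asked whether any example other than a point mass exists \cite[Problem~3.11]{HU18}. We prove that there is none (Thm.~\ref{thm:main}):
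$$\mu\text{ is freely strongly unimodal}\iff\mu\text{ is a point mass.}$$
More precisely, for any other $\mu$ and any $N$, we construct a unimodal step density $\nu$ such that $\mu\boxplus\nu$ has at least $N$ modes. No moment, regularity or domain of attraction is assumed for $\mu$.

\medskip
\noindent\textbf{Multiplicative convolutions.}
On $(0,+\infty)$, the natural notion is \emph{log-unimodality}, that is, unimodality of the image under the logarithm. Hasebe, Ueda and Wang \cite[Theorem~4.9]{HUW} showed that free positive multiplicative Brownian motion does not preserve it at small times. Theorem~\ref{thm:main} extends this to every law which is not a point mass. The same authors asked whether $\boxtimes$ preserves log-unimodality when both factors are invariant under $\xi\mapsto1/\xi$ \cite[Problem~4.3]{HUW}. This would be a free version of Wintner's theorem~\cite{Wintner}, and they proved it when one factor is the Brownian motion. The answer is negative: the log-uniform law on $[e^{-5},e^5]$, convolved with itself, is a counterexample (Thm.~\ref{thm:symmetric}).

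The circle $\T$ is different. The Haar measure is freely strongly unimodal. So are the Poisson kernels of small parameter, by a classical result~\cite{RS}, since free and classical convolution with them coincide. For the law $\lambda_t$ of free unitary Brownian motion, Hasebe and Ueda \cite[Theorem~1.1]{HU21} proved that the property fails for small $t$, and left open whether it fails for all $t>0$. We find the exact threshold (Thm.~\ref{thm:brownian}):
$$\lambda_t\text{ is freely strongly unimodal}\iff t\geq4.$$
This is the time at which the support of $\lambda_t$ becomes the whole circle. In fact, apart from point masses, no law with a gap in its support is freely strongly unimodal (Thm.~\ref{thm:gap}). On the other hand, all large convolution powers of any law are freely strongly unimodal (Prop.~\ref{prop:powers}).

\medskip
\noindent\textbf{Boolean Fisher information.}
C\'ebron and Pan~\cite{CP} identify $\Psi^*(\mu)=\int a^{-2}\,d\mu(a)$ as a Fisher information for the Boolean convolution $\uplus$. From the additivity of reciprocal Cauchy transforms they obtain, for symmetric laws, the Stam \emph{equality} \cite[Proposition~2.6]{CP}
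$$\frac1{\Psi^*(\mu\uplus\nu)}=\frac1{\Psi^*(\mu)}+\frac1{\Psi^*(\nu)}.$$
We consider $\Psi_\mu(z)=\int(z-a)^{-2}\,d\mu(a)$, which reduces to $\Psi^*(\mu)$ at $z=0$. If $\omega_1,\omega_2$ are the subordination functions, a similar equality holds for $\boxplus$ with one additional term:
$$\frac1{\Psi_{\mu\boxplus\nu}(z)}=\frac1{\Psi_\mu(\omega_1)}+\frac1{\Psi_\nu(\omega_2)}-\frac1{G_{\mu\boxplus\nu}(z)^2}.$$
As a formula, this is the derivative of the subordination relation and is well known. Its use here is that, on the real axis, the left-hand side determines the slope of the density. The number of modes is therefore decided by a sum in which $\mu$ and $\nu$ appear separately. We choose $\nu$ so that its term dominates, and find that \emph{every} non-degenerate $\mu$ acts at a suitable scale as the Cauchy kernel. The obstruction found by Hasebe and Ueda for the semicircle law is thus universal.

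\subsection*{Organisation of the paper}
Section~\ref{sec:stam} establishes the Stam equality for the three free convolutions at once. Section~\ref{sec:line} treats the line and the half-line, and Section~\ref{sec:circle} the circle.

\subsection*{Notations}
We write $\C^\pm$ for the upper and lower half-planes. A law is \emph{non-degenerate} if it is not a point mass. We label the three settings by $\kappa\in\{0,1,-1\}$, and use in each a real coordinate $a$, a kernel $k$ and a domain $\HH$:
$$
\begin{array}{c|c|c|c|c}
\kappa&\text{space}&\text{convolution }\star&k(z)&\HH\\ \hline
0&a\in\R&\boxplus&1/z&\C^+\\
1&\xi=e^{a}\in(0,+\infty)&\boxtimes&\frac12\coth(z/2)&\{0<\im z<\pi\}\\
-1&\xi=e^{-ia}\in\T&\boxtimes&\frac12\cot(z/2)&\C^+
\end{array}
$$
In all cases $-k'=k^2-\kappa/4$. Densities and unimodality always refer to the coordinate $a$, so that ``unimodal'' means log-unimodal when $\kappa=1$. On the circle, a unimodal law has a possible atom at some $a_0$, and a density which is non-increasing on $(a_0,a_1)$ and non-decreasing on $(a_1,a_0+2\pi)$ for some $a_1$. A law $\mu$ is \emph{freely strongly unimodal} if $\mu\star\nu$ is unimodal for every unimodal $\nu$. A law has \emph{at least $N$ modes} if it has, on some interval, a continuous density with $N$ strict local maxima.

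We set $G_\mu(z)=\int k(z-a)\,d\mu(a)$. If $G_\mu$ extends analytically across a real interval, Stieltjes inversion shows that $\mu$ has density $-\frac1\pi\im G_\mu$ there.

For $\kappa\in\{0,1\}$, the kernel $k$ maps $\HH$ conformally onto $\C^-$, and we put $F_\mu=k^{-1}\circ G_\mu$. If $\mu$ is non-degenerate, then
\begin{equation}\label{eq:gain}
\im F_\mu(z)>\im z,\qquad z\in\HH.
\end{equation}
Indeed, $k$ maps $\{u\in\HH:\im u>\im z\}$ onto the intersection of a disc with $\C^-$, and $G_\mu(z)$ is a non-trivial average of points of the circular arc bounding this set.

For $\kappa=\pm1$, let $\psi_\mu(Z)=\int\frac{Z\xi}{1-Z\xi}\,d\mu$ and $\eta_\mu=\psi_\mu/(1+\psi_\mu)$. The relation $G_\mu(z)=k(w)$ is equivalent to $\eta_\mu(e^{-z})=e^{-w}$ if $\kappa=1$, and to $\eta_\mu(e^{iz})=e^{iw}$ if $\kappa=-1$.

We use the subordination theorem \cite{Biane98,BB}. For $\kappa=0$, it gives for each $z\in\HH$ two points $\omega_1,\omega_2\in\HH$ such that
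\begin{equation}\label{eq:sub}
F_{\mu\star\nu}(z)=F_\mu(\omega_1)=F_\nu(\omega_2)=\omega_1+\omega_2-z.
\end{equation}
For $\kappa=\pm1$, it gives analytic self-maps $\Omega_1,\Omega_2$ of $\C^-$ (if $\kappa=1$) or of the unit disc (if $\kappa=-1$) such that
\begin{equation}\label{eq:submult}
\eta_{\mu\boxtimes\nu}=\eta_\mu\circ\Omega_1=\eta_\nu\circ\Omega_2,\qquad\Omega_1(Z)\Omega_2(Z)=Z\,\eta_{\mu\boxtimes\nu}(Z).
\end{equation}
Taking logarithms shows that \eqref{eq:sub} also holds for $\kappa=1$.

Finally, on the circle we write $m_1(\nu)=\int\xi\,d\nu$. If $\nu$ is unimodal and is not the Haar measure, then $\psi_\nu$ is univalent in the unit disc \cite[Theorem~7.16 and Remark~7.17]{FHS}. In particular, $m_1(\nu)=\psi_\nu'(0)\neq0$.

\section{A Stam equality for free convolutions}\label{sec:stam}

Throughout this section, $\mu$ and $\nu$ are non-degenerate. If $\kappa=-1$, we also assume $m_1(\mu)m_1(\nu)\neq0$.

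\subsection{Boolean Fisher information at a complex point}

\begin{definition}
The \emph{Boolean Fisher information of $\mu$ at $z$} is
$$\Psi_\mu(z):=-G_\mu'(z).$$
It is defined on $\HH$, and at the real points across which $G_\mu$ extends analytically.
\end{definition}

When $\kappa=0$ and $0$ is outside the support, $\Psi_\mu(0)$ is the quantity $\Psi^*(\mu)$ of~\cite{CP}.

\begin{definition}
A triple $(\omega_1,\omega_2,w)\in\HH^3$ is \emph{admissible} if $G_\mu(\omega_1)=G_\nu(\omega_2)=k(w)$. This common number is its \emph{value}, and $\omega_1+\omega_2-w$ is its \emph{base point}.
\end{definition}

We will construct admissible triples by local arguments. The next lemma, which is the fixed point argument of Belinschi and Bercovici~\cite{BB}, shows that they do describe $\mu\star\nu$.

\begin{lemma}\label{lem:identify}
If an admissible triple has value $g$ and base point $z\in\C^+$, then $z\in\HH$ and $G_{\mu\star\nu}(z)=g$.
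\end{lemma}

\begin{proof}
Let first $\kappa\in\{0,1\}$. By \eqref{eq:gain}, $\im z<\im\omega_j$ for $j=1,2$. Hence $z\in\HH$, and both $\omega_j$ belong to $W=\{u\in\HH:\im u>\im z\}$. The map $A_\mu(u)=z+F_\mu(u)-u$ sends $W$ into itself: the lower bound is \eqref{eq:gain}, and for $\kappa=1$ we also have $\im A_\mu(u)<\im F_\mu(u)<\pi$. The same holds for $A_\nu$.

The point $\omega_2$ is fixed by $A_\mu\circ A_\nu$, and so is the corresponding point in \eqref{eq:sub}. This map is not the identity, since it tends to $A_\mu(F_\nu(z))\in W$ as $u\to z\in\partial W$. By the Schwarz lemma it has only one fixed point, and the claim follows.

Let now $\kappa=-1$. Put $Z=e^{iz}$ and $h_\mu(u)=\eta_\mu(u)/u$, so that $|h_\mu|\leq1$ on the unit disc. Then $e^{i\omega_2}$ is a fixed point of $u\mapsto Zh_\mu(Zh_\nu(u))$. The functions $\Omega_j$ do not vanish identically, because the first moments are non-zero. Thus \eqref{eq:submult} shows that $\Omega_2(Z)$ is also a fixed point. The map takes its values in $\{|u|\leq|Z|\}$, so the two points coincide.
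\end{proof}

\subsection{The slope of the density}

\begin{theorem}[Stam equality]\label{thm:stam}
Let $(\omega_1,\omega_2,w)$ be admissible, with value $g$ and base point $z$, where $\im z\geq0$. Assume that $\Psi_\mu(\omega_1)$, $\Psi_\nu(\omega_2)$ and
\begin{equation}\label{eq:S}
S:=\frac1{\Psi_\mu(\omega_1)}+\frac1{\Psi_\nu(\omega_2)}-\frac1{g^2-\kappa/4}
\end{equation}
are non-zero. Then $G_{\mu\star\nu}$ is analytic near $z$, and $1/\Psi_{\mu\star\nu}(z)=S$. If $z=x$ is real, then $\mu\star\nu$ has a real analytic density $p$ near $x$, and
\begin{equation}\label{eq:slope}
p'(x)=\frac1\pi\im\frac1S.
\end{equation}
\end{theorem}

\begin{proof}
Let $K_\mu,K_\nu,K_0$ be the local inverses of $G_\mu,G_\nu,k$ which send $g$ to $\omega_1,\omega_2,w$. For $g'$ near $g$, the triple $(K_\mu(g'),K_\nu(g'),K_0(g'))$ is admissible, with base point $K(g')$, where $K=K_\mu+K_\nu-K_0$. Since $K'(g)=-S\neq0$, the function $K$ has an analytic inverse near $z$. By Lemma~\ref{lem:identify}, this inverse agrees with $G_{\mu\star\nu}$ at the points of $\C^+$ near $z$. Its derivative at $z$ is $-1/S$, and Stieltjes inversion gives \eqref{eq:slope}.
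\end{proof}

\section{The line and the half-line}\label{sec:line}

In this section $\kappa\in\{0,1\}$. Let $U_T$ be the uniform law on $[-T,T]$ in the coordinate $a$.

\subsection{Reduction to the Cauchy kernel}

Fix a non-degenerate law $\mu$. We first control its contribution to \eqref{eq:S} when the value $g$ is close to $-iq$, with $q$ small.

\begin{lemma}\label{lem:R}
For all small $q>0$, the function $G_\mu$ has an analytic right inverse $K_\mu:D_q\to\HH$ on the disc $D_q=\{|g+iq|<q/2\}$ with the following properties. Put $R=K_\mu-k^{-1}$ and $b=-\im R(-iq)$.
\begin{enumerate}
\item We have $b>0$. As $q\to0$, $bq\to0$ if $\kappa=0$, and $b\to0$ if $\kappa=1$.
\item For a universal constant $C$, we have $|R'(g)|\leq Cb/q$ whenever $|g+iq|\leq q/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=0$. By \cite[Section~5]{BV}, $F_\mu$ has an analytic right inverse on a truncated cone $\{|\re w|<\im w,\ \im w>M\}$, with $F_\mu^{-1}(w)=w+o(|w|)$ as $w\to\infty$. This cone contains $1/D_q$ for small $q$. We take $K_\mu(g)=F_\mu^{-1}(1/g)$, and obtain $b=o(1/q)$.

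Let $\kappa=1$. Then $G_\mu$ is analytic for $0<\im z<2\pi$. The function
$$s\mapsto G_\mu(s+i\pi)=\frac12\int\tanh\frac{s-a}2\,d\mu(a)$$
has a positive derivative and increases from $-\frac12$ to $\frac12$. Hence $G_\mu$ has an analytic inverse $K_\mu$ near $g=0$, which sends real points to $\R+i\pi$ and points of $\C^-$ to $\HH$. The same is true of $k$. Thus $R$ is analytic at $0$ and real on the real axis, so that $b=O(q)$.

In both cases $R=K_\mu-F_\mu\circ K_\mu$. By \eqref{eq:gain}, $-\im R$ is a positive harmonic function on $D_q$. Its value at the centre is $b$, and the gradient estimate for positive harmonic functions gives (2).
\end{proof}

Let $\rho$ be a compactly supported law on $\R$, and put
$$G^0_\rho(\zeta)=\int\frac{d\rho(a)}{\zeta-a},\qquad\Psi^0_\rho(\zeta)=\int\frac{d\rho(a)}{(\zeta-a)^2}.$$
The function $s\mapsto\frac1\pi\im\Psi^0_\rho(s+i)$ is the slope of the classical convolution of $\rho$ with the standard Cauchy law.

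We place a small copy of $\rho$, dilated by $b$, on top of a wide uniform law. Let $\delta=bq$ if $\kappa=0$ and $\delta=b$ if $\kappa=1$. In both cases $\delta\to0$ and $bq\to0$ as $q\to0$. Set
\begin{equation}\label{eq:nu}
T=\frac\pi{2q},\qquad\gamma=q\sqrt\delta,\qquad\eps=\gamma b,\qquad\nu_q=(1-\eps)U_T+\eps\rho_b,
\end{equation}
where $\rho_b$ is the image of $\rho$ under $a\mapsto ba$. Note that $\eps\to0$.

\begin{proposition}\label{prop:cauchy}
Assume that $\Psi^0_\rho$ has no zero in $\C^+$. Let $I$ be a compact interval and $c=\re R(-iq)$. For small $q$, the law $\mu\star\nu_q$ has a real analytic density $p_q$ on a neighbourhood of $c+bI$, and
$$\frac{\pi b}\gamma\,p_q'(c+bs)\longrightarrow\im\Psi^0_\rho(s+i)\qquad(q\to0),$$
uniformly in $s\in I$.
\end{proposition}

\begin{proof}
Estimates and limits in $\zeta$ are locally uniform on $\C^+$. For $\kappa=0$ and $\kappa=1$ respectively, we have
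$$G_{U_T}(z)=-iq+\frac1{2T}\log\frac{T+z}{T-z},\qquad G_{U_T}(z)=-iq+\frac1{2T}\log\frac{\sinh\frac{T+z}2}{\sinh\frac{T-z}2}.$$
In both cases $G_{U_T}(b\zeta)=-iq+O(\delta q)$. Moreover, $bG_{\rho_b}(b\zeta)\to G^0_\rho(\zeta)$. This is an equality if $\kappa=0$, and follows from $b\to0$ if $\kappa=1$. Since $\delta q$ and $\eps q$ are both $o(\gamma)$, we obtain
\begin{equation}\label{eq:limits}
\frac{G_{\nu_q}(b\zeta)+iq}\gamma\longrightarrow G^0_\rho(\zeta),\qquad\frac b\gamma\,\Psi_{\nu_q}(b\zeta)\longrightarrow\Psi^0_\rho(\zeta).
\end{equation}
The second limit is the derivative of the first.

As $\gamma=o(q)$, the point $G_{\nu_q}(b\zeta)$ is eventually within $q/4$ of $-iq$. By Lemma~\ref{lem:R},
$$Z_q(\zeta):=\zeta+\frac{R(G_{\nu_q}(b\zeta))-R(-iq)}b=\zeta+O(\gamma/q).$$
Rouch\'e's theorem then gives, for every $s\in I$, a point $\zeta_q(s)$ such that $Z_q(\zeta_q(s))=s+i$, with $\zeta_q(s)\to s+i$ uniformly on $I$. Put
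$$\omega_2=b\zeta_q(s),\qquad g=G_{\nu_q}(\omega_2),\qquad\omega_1=K_\mu(g),\qquad w=k^{-1}(g).$$
This triple is admissible, and its base point is real:
$$\omega_2+R(g)=R(-iq)+b(s+i)=c+bs.$$

We have $\Psi_\mu(\omega_1)\neq0$ because $K_\mu$ is a right inverse of $G_\mu$, and $\Psi_{\nu_q}(\omega_2)\neq0$ by \eqref{eq:limits}. The first and third terms of \eqref{eq:S} add up to $-R'(g)$. Therefore
$$\frac\gamma b\,S=\frac\gamma{b\,\Psi_{\nu_q}(\omega_2)}-\frac\gamma b\,R'(g)\longrightarrow\frac1{\Psi^0_\rho(s+i)}$$
uniformly on $I$, since the term involving $R'$ is $O(\gamma/q)$. In particular $S\neq0$, and Theorem~\ref{thm:stam} concludes the proof.
\end{proof}

\subsection{Strong unimodality}

\begin{theorem}[Free Ibragimov theorem]\label{thm:main}
Let $\kappa\in\{0,1\}$, let $\mu$ be non-degenerate and let $N\geq1$. There is a unimodal law $\nu$, which is a finite mixture of uniform laws, such that $\mu\star\nu$ has at least $N$ modes.

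Consequently, for $\boxplus$ on $\R$ and for $\boxtimes$ on $(0,+\infty)$, the freely strongly unimodal laws are exactly the point masses.
\end{theorem}

\begin{proof}
Let $\rho$ have a density proportional to $\sum_{l=1}^NM^{-l}\mathbf1_{[0,M^{2l}]}$, where $M$ is large. Up to a positive factor,
$$\zeta\,\Psi^0_\rho(\zeta)=\sum_{l=1}^N\frac{M^l}{\zeta-M^{2l}}.$$
This has negative imaginary part on $\C^+$, so $\Psi^0_\rho$ has no zero there. Up to the same factor, $\im\Psi^0_\rho(s+i)$ equals
$$D(s)=\sum_{l=1}^NM^{-l}\left(\frac1{1+s^2}-\frac1{1+(s-M^{2l})^2}\right).$$
Fix $1\leq j\leq N$ and let $M\to\infty$. At $s=M^{2j}$ we have $D(s)\leq-M^{-j}+O(M^{-4j})$. At $s=M^{2j}/4$, the terms with $l>j$ are positive, and the term $l=j$ is equivalent to $(16-\frac{16}9)M^{-5j}$. By the mean value theorem, each term with $l<j$ is $O(M^{l-6j})=O(M^{-5j-1})$. We may thus fix $M>2$ such that
$$D(M^{2j}/4)>0>D(M^{2j}),\qquad j=1,\dots,N.$$

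The law $\nu_q$ of \eqref{eq:nu} is unimodal with mode $0$, and is a mixture of $N+1$ uniform laws. Apply Proposition~\ref{prop:cauchy} with $I=[0,M^{2N}]$. For small $q$, the density $p_q$ has a local maximum inside each of the $N$ disjoint intervals $c+b[M^{2j}/4,M^{2j}]$. These maxima are strict, since $p_q$ is analytic and not constant.

Finally, convolution with a point mass is a translation in the coordinate $a$, and so preserves unimodality.
\end{proof}

\subsection{Symmetric laws on the half-line}

The laws $\nu_q$ used above are not symmetric. On the half-line, symmetry does not help, even when both factors have it. The cause is the last term of \eqref{eq:S}.

\begin{theorem}\label{thm:symmetric}
Let $T\geq5$, and let $\mu$ be the law $\frac{d\xi}{2T\xi}$ on $[e^{-T},e^T]$, which is log-unimodal and invariant under $\xi\mapsto1/\xi$. The image of $\mu\boxtimes\mu$ under the logarithm has a density with a strict local minimum at $0$. In particular, $\mu\boxtimes\mu$ is not log-unimodal.
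\end{theorem}

\begin{proof}
Here $\kappa=1$ and $\mu=U_T$. Direct integration gives
$$\frac1{\Psi_\mu(z)}=\frac{2T(\cosh z-\cosh T)}{\sinh T},\qquad G_\mu(iy)=-\frac iT\arctan\Big(\tanh\frac T2\,\cot\frac y2\Big).$$
We also have $1/(k(w)^2-\frac14)=2\cosh w-2$ and $k(2iy)=-\frac i2\cot y$. By the intermediate value theorem, there is $y\in(0,\pi/2)$ such that
\begin{equation}\label{eq:y}
\cot y=\frac2T\arctan\Big(\tanh\frac T2\,\cot\frac y2\Big).
\end{equation}
The triple $(iy,iy,2iy)$ is then admissible, with base point $0$.

For an admissible triple $(\omega,\omega,w)$, formula \eqref{eq:S} reads
$$S=\frac{4T(\cosh\omega-\cosh T)}{\sinh T}-(2\cosh w-2).$$
At $(iy,iy,2iy)$ this is a real number $S_0\leq-4T\tanh\frac T2+4<0$. By Theorem~\ref{thm:stam}, the density $p$ is analytic near $0$ and $p'(0)=0$.

As in the proof of that theorem, $\omega$ and $w$ depend analytically on the base point $x$, with
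$$\omega'=\frac1{S\,\Psi_\mu(\omega)},\qquad w'=\frac{2\cosh w-2}S.$$
Differentiating $S$ at $x=0$ gives
$$S'(0)=\frac{8i\sin y}{S_0}\,B,\qquad\text{where}\quad B=2\sin^2y\cos y-\frac{T^2(\cosh T-\cos y)}{\sinh^2T}.$$
By \eqref{eq:slope}, $p''(0)=-8B\sin y/(\pi S_0^3)$, which has the sign of $B$.

Since $\cot\frac y2>1$ and $\tanh\frac T2>0.98$, equation \eqref{eq:y} gives $\frac3{2T}<\cot y<\frac\pi T$. Hence
$$2\sin^2y\cos y=\frac{2\cot y}{(1+\cot^2y)^{3/2}}>\frac3T\Big(1+\frac{\pi^2}{25}\Big)^{-3/2}>\frac9{5T}.$$
Thus $B>0$ as soon as $T^3\leq\frac95\sinh T\tanh T$. For $T=5$, the right-hand side exceeds $133$. The inequality persists for $T\geq5$, because $\tanh T$ and $T^{-3}\sinh T$ are increasing there.
\end{proof}

\section{The circle}\label{sec:circle}

From now on $\kappa=-1$.

\subsection{Laws with a gap}

Outside the support of $\mu$, the Fisher information $\Psi_\mu$ is real and positive. It determines the density that a small perturbation creates there.

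\begin{theorem}\label{thm:gap}
A non-degenerate law on $\T$ whose support is not the whole circle is not freely strongly unimodal.
\end{theorem}

\begin{proof}
Let $\mu$ be such a law. Since convolution with a point mass is a rotation, we may assume that $\mu$ is unimodal. Then $m_1(\mu)\neq0$. Let $J$ be an open interval of the coordinate $a$ which does not meet the support. Define $F:J\to(0,2\pi)$ by $k(F)=G_\mu$, so that
$$F'=\frac{\Psi_\mu}{G_\mu^2+1/4}>0.$$
The function $F'$ is not constant. Otherwise $G_\mu$ would be the composition of $k$ with a real affine map. Then $\mu$ would be purely atomic and, being unimodal, a point mass.

Reflecting $\mu$ replaces $F(x)$ by $2\pi-F(-x)$. We may therefore assume that there are $x_1<x_2<x_3$ in $J$ with $F'(x_1)<F'(x_2)$. Choose $\alpha\in(F(x_2),F(x_3))$ and consider, for small $\eps>0$, the unimodal law
$$\nu_\eps=(1-\eps\alpha)\delta_0+\eps\mathbf1_{[0,\alpha]}(a)\,da.$$
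We have $G_{\nu_\eps}=k+\eps E$, where $E(z)=\int_0^\alpha(k(z-a)-k(z))\,da$. The function $E$ extends analytically from $\C^+$ across each $w_j=F(x_j)$, with $\im E(w_j)=-\pi\mathbf1_{\{j\leq2\}}$.

Fix $j$. Near $g_j=G_\mu(x_j)$, let $K_\mu,K_0,K_{\nu_\eps}$ be the local inverses of $G_\mu$, $k$ and $k+\eps E$ with values near $x_j$, $w_j$ and $w_j$. Then
$$K_\mu+K_{\nu_\eps}-K_0=K_\mu-\eps\,(E\circ K_0)\,K_0'+O(\eps^2).$$
For small $\eps$, this function has an inverse $G_\eps$ on a fixed disc $\Delta$ centred at $x_j$. Since $K_0'(g_j)/K_\mu'(g_j)=F'(x_j)$,
$$G_\eps(x_j)=g_j+\eps F'(x_j)E(w_j)+O(\eps^2).$$

For $\eps=0$, the triple $(K_\mu,K_{\nu_\eps},K_0)$ evaluated at $G_\eps(z)$ is $(z,F(z),F(z))$. Because $F'(x_j)>0$, it lies in $\HH^3$ at some point $z_0\in\Delta\cap\C^+$. It is therefore admissible for $z$ near $z_0$ and $\eps$ small. By Lemma~\ref{lem:identify} and analytic continuation, $G_\eps=G_{\mu\boxtimes\nu_\eps}$ on $\Delta\cap\C^+$. Hence $\mu\boxtimes\nu_\eps$ has an analytic density $p_\eps$ near $x_j$, and
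$$p_\eps(x_j)=\eps F'(x_j)\mathbf1_{\{j\leq2\}}+O(\eps^2).$$

For small $\eps$ we thus have $p_\eps(x_2)>\max(p_\eps(x_1),p_\eps(x_3))$. If $\mu\boxtimes\nu_\eps$ were unimodal, its mode would lie in $(x_1,x_3)$. On the complementary arc it would have a density bounded by $p_\eps(x_2)=O(\eps)$. But $\mu\boxtimes\nu_\eps\to\mu$ weakly as $\eps\to0$, so the mass of that arc tends to $1$. Therefore $\mu\boxtimes\nu_\eps$ is not unimodal for small $\eps$.
\end{proof}

\subsection{Free unitary Brownian motion}

For a law $\mu$ with $m_1(\mu)\neq0$, recall that $\Sigma_\mu(w)=\eta_\mu^{-1}(w)/w$ is defined near $0$, and that $\Sigma_{\mu\boxtimes\nu}=\Sigma_\mu\Sigma_\nu$. The law $\lambda_t$ is defined by
$$\Sigma_{\lambda_t}(w)=\exp\Big(\frac t2\,\frac{1+w}{1-w}\Big).$$
For $0<t<4$, its support is a non-trivial proper arc~\cite{Biane97}.

\begin{theorem}\label{thm:brownian}
Let $t>0$. The law $\lambda_t$ is freely strongly unimodal if and only if $t\geq4$.
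\end{theorem}

For $\mu=\lambda_t$, the Stam equality becomes $1/\Psi_{\lambda_t\boxtimes\nu}(z)=1/\Psi_\nu(\omega_2)-t$. Up to the sign of $t$, this is the evolution of $1/\Psi^*$ along the Boolean heat flow in~\cite{CP}. The correction is real, so the slope of the density has the same sign as the slope of a Poisson integral of $\nu$. Write
$$P_y(\theta)=\frac{\sinh y}{\cosh y-\cos\theta},\qquad u_y(\theta)=\int P_y(\theta-a)\,d\nu(a)=1+2\re\psi_\nu(e^{-y+i\theta}).$$
We use this reduction in the following form, which Hasebe and Ueda \cite[Lemma~4.6]{HU21} derived from Zhong's density formula~\cite{Zhong}:
\begin{quote}
\emph{if, for every $y>0$, the equation $u_y(\theta)=2y/t$ has at most two solutions modulo $2\pi$, then $\lambda_t\boxtimes\nu$ is unimodal.}
\end{quote}
The new ingredient is the next lemma, which does not require $\nu$ to be unimodal.

\begin{lemma}\label{lem:level}
Let $\nu$ be any law on $\T$, let $0<y\leq\log(2+\sqrt3)$ and let $L\leq y/2$. Then the equation $u_y=L$ has at most two solutions modulo $2\pi$.
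\end{lemma}

\begin{proof}
Put $\tau=\tanh(y/2)$, so that $\tau^2\leq1/3$. Then
\begin{equation}\label{eq:L}
L\leq\artanh\tau\leq\tau\Big(1+\frac{\tau^2}{3(1-\tau^2)}\Big)\leq\tau\Big(1+\frac{\tau^2}2\Big)<1.
\end{equation}

\noindent\textbf{Step 1: a differential inequality.}
The kernel $P=P_y$ takes its values in $[\tau,1/\tau]$, and satisfies $(P')^2=P^2(P-\tau)(\tau^{-1}-P)$. Put $\sigma=\tau+\tau^{-1}$ and $\beta=\frac12(\tau^2+\tau^{-2})$. Differentiating gives $P''=-2P^3+\frac32\sigma P^2-P$, and hence
$$P''+\beta P-\frac\sigma2=(P-\tau)(\tau^{-1}-P)\Big(2P+\frac\sigma2\Big)\geq0.$$
Moreover, by \eqref{eq:L},
$$\frac\sigma{2\beta}=\tau\Big(1+\frac{\tau^2(1-\tau^2)}{1+\tau^4}\Big)\geq\tau\Big(1+\frac35\tau^2\Big)>L.$$
Integrating against $\nu$, we see that $v=u_y-L$ satisfies $v''+\beta v>0$ everywhere.

\medskip
\noindent\textbf{Step 2: any two solutions are close.}
Let $\theta_0\pm d$ be two solutions, with $0<d\leq\pi/2$. By convexity of $x\mapsto1/x$, for every $a$,
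$$\frac{P(\theta_0+d-a)+P(\theta_0-d-a)}2\geq\frac{\sinh y}{\cosh y-\cos d\,\cos(\theta_0-a)}\geq\frac{\sinh y}{\cosh y+\cos d}.$$
Integrating against $\nu$ gives
$$L\geq\frac\tau{1-(1-\tau^2)\sin^2(d/2)}\geq\tau\Big(1+\frac23\sin^2\frac d2\Big).$$
With \eqref{eq:L}, this yields $\sin^2(d/2)\leq\frac34\tau^2$. By concavity, $\sin(d/2)\geq\sqrt2\,d/\pi$ for $d\leq\pi/2$. Therefore
$$(2d)^2\leq\frac32\pi^2\tau^2<\frac95\pi^2\tau^2\leq\frac{\pi^2}\beta.$$

\noindent\textbf{Step 3: conclusion.}
By Step~2, the function $\phi(\theta)=\cos(\sqrt\beta(\theta-\theta_0))$ is positive on $[\theta_0-d,\theta_0+d]$. By Step~1,
$$\big(\phi^2(v/\phi)'\big)'=\phi\,(v''+\beta v)>0$$
on this interval. Since $v$ vanishes at both ends, $v<0$ in the interior. We have shown that $u_y<L$ inside any arc of length at most $\pi$ whose ends are solutions.

Suppose that there are three solutions. They cut the circle into three arcs. If one arc has length at least $\pi$, the other two form an arc of length at most $\pi$ with a solution in its interior, which is impossible. Otherwise $u_y\leq L$ on all three arcs. This is impossible too, because $u_y$ has mean $1>L$.
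\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brownian}]
The case $t<4$ follows from Theorem~\ref{thm:gap}. Let $t\geq4$ and let $\nu$ be unimodal. If $\nu$ is the Haar measure, then so is $\lambda_t\boxtimes\nu$. Otherwise we check the criterion above.

For $y\leq\log(2+\sqrt3)$, Lemma~\ref{lem:level} applies with $L=2y/t\leq y/2$. For larger $y$, we have $e^{-y}<2-\sqrt3$. A univalent function on the unit disc maps each disc $\{|Z|\leq r\}$ with $r\leq2-\sqrt3$ onto a convex set \cite[Theorem~2.13]{Duren}. Hence $\theta\mapsto\psi_\nu(e^{-y+i\theta})$ is a convex analytic Jordan curve. It meets each vertical line at most twice, so $u_y$ takes each value at most twice.
\end{proof}

\subsection{Large convolution powers}

\begin{proposition}\label{prop:powers}
For every law $\mu$ on $\T$, the law $\mu^{\boxtimes n}$ is freely strongly unimodal for all large $n$.
\end{proposition}

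\begin{proof}
Put $m=m_1(\mu)$. If $|m|=1$, then $\mu$ is a point mass. If $m=0$, then $\mu^{\boxtimes n}$ is the Haar measure for $n\geq2$. Assume $0<|m|<1$, and let $\nu$ be unimodal and different from the Haar measure. All estimates below are uniform in $\nu$.

Since $|\eta_\nu(u)|\leq|u|$ and $m\Sigma_\mu(w)=1+O(w)$, for large $n$ we have on $\{|v|<4\}$
$$\Phi_n(v):=v\,\big[m\,\Sigma_\mu(\eta_\nu(m^nv))\big]^n=v\,\big(1+O(n|m|^n)\big).$$
Thus $\Phi_n$ has an inverse on $\{|Z|<2\}$, which tends uniformly to the identity. The multiplicativity of $\Sigma$ gives, near $Z=0$,
$$\psi_{\mu^{\boxtimes n}\boxtimes\nu}(Z)=\psi_\nu\big(m^n\Phi_n^{-1}(Z)\big).$$
By the growth theorem for univalent functions~\cite{Duren}, $\psi_\nu(u)=m_1(\nu)(u+O(u^2))$ for $|u|\leq1/2$. The right-hand side above is therefore analytic on $\{|Z|<2\}$, where it equals $m^nm_1(\nu)(Z+o(1))$.

By Cauchy's estimates, the density of $\mu^{\boxtimes n}\boxtimes\nu$ is an affine function of a function which is $C^2$-close to a translate of the cosine. For large $n$ it has exactly two critical points, and so it is unimodal.
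\end{proof}

\section*{Conclusion and outlook}

The Stam equality of Theorem~\ref{thm:stam} separates the contributions of the two factors to the slope of a free convolution. On the line and the half-line, this gives a complete description of the freely strongly unimodal laws. On the circle, it leads to a necessary condition, full support, which turns out to be sufficient along free unitary Brownian motion.

We have not characterised all freely strongly unimodal laws on the circle. Full support is not sufficient in general, since such a law must itself be unimodal. It would be interesting to find an explicit criterion, for instance in terms of the L\'evy measure in the infinitely divisible case.

\begin{thebibliography}{99}

\bibitem{BB} S.~T. Belinschi and H.~Bercovici, A new approach to subordination results in free probability, \emph{J. Anal. Math.} 101 (2007), 357--365.

\bibitem{BV} H.~Bercovici and D.~Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} 42 (1993), 733--773.

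\bibitem{Biane97} P.~Biane, Segal--Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems, \emph{J. Funct. Anal.} 144 (1997), 232--286.

\bibitem{Biane98} P.~Biane, Processes with free increments, \emph{Math. Z.} 227 (1998), 143--174.

\bibitem{CP} G.~C\'ebron and K.~Pan, Functional inequalities for Boolean entropy, arXiv:2602.23527.

\bibitem{Duren} P.~L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{FHS} U.~Franz, T.~Hasebe and S.~Schlei{\ss}inger, Monotone increment processes, classical Markov processes, and Loewner chains, arXiv:1811.02873.

\bibitem{HU18} T.~Hasebe and Y.~Ueda, Large time unimodality for classical and free Brownian motions with initial distributions, \emph{ALEA} 15 (2018). Numbering as in arXiv:1710.08240.

\bibitem{HU21} T.~Hasebe and Y.~Ueda, Unimodality for free multiplicative convolution with free normal distributions on the unit circle, \emph{J. Operator Theory} 85 (2021). Numbering as in arXiv:1903.05327.

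\bibitem{HUW} T.~Hasebe, Y.~Ueda and J.-C. Wang, Log-unimodality for free positive multiplicative Brownian motion, \emph{Colloq. Math.} 169 (2022). Numbering as in arXiv:2009.13848.

\bibitem{Ibragimov} I.~A. Ibragimov, On the composition of unimodal distributions, \emph{Theory Probab. Appl.} 1 (1956), 255--260.

\bibitem{RS} S.~Ruscheweyh and L.~Salinas, On the preservation of direction-convexity and the Goodman--Saff conjecture, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 14 (1989), 63--73.

\bibitem{Sato} K.~Sato, Convolution of unimodal distributions can produce any number of modes, \emph{Ann. Probab.} 21 (1993), 1543--1549.

\bibitem{Wintner} A.~Wintner, On a class of Fourier transforms, \emph{Amer. J. Math.} 58 (1936), 45--90.

\bibitem{Zhong} P.~Zhong, On the free convolution with a free multiplicative analogue of the normal distribution, \emph{J. Theoret. Probab.} 28 (2015), 1354--1379.

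\end{thebibliography}

\end{document}
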